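# Weakly coupled conformal manifolds with many gauge factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Razamat, Sabag and Zafrir classified the four dimensional $\mathcal N=1$ theories with a simple gauge group whose conformal manifold reaches weak coupling. We extend the classification to products of any number of classical groups of large rank. The matter may be chiral and is subject to two restrictions, the main one being the absence of triangles. The conformal theories are necklaces, chains, and quivers of hypermultiplets for which an explicit linear system is solvable. For arbitrary semisimple groups and arbitrary matter we prove the sharp bounds $21/26\le a/c\le 7/6$, and show that $F_4$, $E_6$, $E_7$ and $E_8$ never couple to a second gauge factor. We also find that one theory in the list for simple groups is not conformal.

## 1 Introduction

Some supersymmetric gauge theories stay exactly conformal when their couplings are turned on from zero. They are the starting point in searches for conformal dualities [2], and they provide infinite distance limits of conformal manifolds [3]. A vanishing one loop beta function does not guarantee this behavior. A superpotential must also cancel the anomalous dimensions [4, 5], which amounts to a certain Kähler quotient being non-trivial [6].

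Two classifications are available. Bhardwaj and Tachikawa treated $\mathcal N=2$ theories with any semisimple group [7]. Razamat, Sabag and Zafrir treated $\mathcal N=1$ theories with a simple group [1], and left product groups open. For $\mathcal N=1$ product groups the literature provides families of examples: orbifolds [8], brane boxes and class $\mathcal S_k$ [9], and the quivers of [2]. The conformal manifolds of abelian orbifolds were recently analyzed in [10]. We know of no classification. As noted in [1], a gauge factor that is infrared free by itself can be part of a conformal theory, so one cannot simply glue the known theories together.

We obtain two results.

* We classify the conformal theories with any number of $SU(d)$, $SO(d)$ and $USp(d)$ factors with $d\ge19$, under restrictions (R1) and (R2) of section 4.1. The class includes every quiver of such unitary groups that is drawn with arrows and has no oriented triangle, whatever additional matter is charged under single nodes.
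* With no restriction on groups or matter, we find the sharp range of $a/c$, the largest number of factors under which a field can be charged, and which exceptional groups can couple to other factors.

The general problem, with triangles and small ranks, remains open. Our classification decides whether a conformal manifold exists. We compute its dimension and symmetry only for the necklaces and chains.

Section 2 works out an example and section 3 sets up the conditions. Sections 4 and 5 state the results, and section 6 returns to simple groups. The proofs are in the two appendices.

## 2 Prologue: making SQCD conformal

For large $N$, $SU(N)$ SQCD with $3N$ flavors has no cubic superpotential and is infrared free. Couple it to $\mathcal N=2$ $SU(M)$ SQCD through a bifundamental pair $B,\bar B$. This leaves $k=3N-M$ flavors $p,\tilde p$ of $SU(N)$, together with $f=2M-N$ flavors $q,\tilde q$ and an adjoint $\Phi$ of $SU(M)$.

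Let the suitably normalized squared gauge couplings be $1$ and $L$. As explained in the next section, the squared coefficients of the superpotential terms containing a field, counted with multiplicity, must add up to
$$w(p)=1,\qquad w(q)=L,\qquad w(B)=M+NL,\qquad w(\Phi)=2ML .$$
The fields $\tilde p$ appear only in $\tilde pBq$. The matrix of these couplings must have rank $k$, so $k\le f$. For large $L$ we then take
$$W=\sum_{\mu\le k}\left(\tilde p_\mu Bq_\mu+p_\mu\bar B\tilde q_\mu+\sqrt{L-1}\,\Phi q_\mu\tilde q_\mu\right)+\sqrt L\sum_{\mu>k}\Phi q_\mu\tilde q_\mu+\sqrt{M+NL-k}\,\Phi B\bar B+h\,\Phi^3 .$$
The equation for $\Phi$ gives $|h|^2=2N-M$. This value is forced, because the total squared coefficient of every other type of term is fixed. The theory is therefore conformal precisely when
$$\tfrac43N\le M\le 2N .$$

The lower limit comes from the rank of a flavor matrix, and the upper limit from an abelian symmetry. We will see that conditions of these two kinds suffice for all the hypermultiplet quivers in our classification.

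## 3 The classification program

We call the simple factors $G_i$ *nodes* and the irreducible chiral superfields *multiplets*. Let $I_i(X)$ be the index of $X$ under $G_i$, normalized to 1 on the defining representation. We call a theory *conformal* if three conditions hold.

1. The gauge anomalies vanish.
2. The one loop beta functions vanish. For $SU(d)$, $SO(d)$ and $USp(d)$ respectively, this reads
$$\sum_XI_i(X)=6d,\qquad 3d-6,\qquad 3d+6 . \tag{1}$$
3. There are a cubic superpotential $W$ and numbers $\ell_i>0$ such that, for all multiplets $X,X'$ in the same representation,
$$\rho_{XX'}\equiv\langle\partial_XW,\partial_{X'}W\rangle=w(X)\,\delta_{XX'},\qquad w(X)=\sum_i\ell_iI_i(X). \tag{2}$$

The inner product is that of the free theory, with gauge indices summed, and $\ell_i$ is proportional to $g_i^2$. Equation (2) says that the one loop anomalous dimensions vanish [4]. It is also the moment map equation for the quotient of the marginal couplings by the complexified symmetry of the free point. By [6], that quotient is the conformal manifold near the free point. This is the criterion used in [1], with every gauge coupling required to be non-zero.

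Gauge singlets have $w=0$ and cannot appear in $W$, so we omit them. We may also assume that the nodes are connected by shared multiplets.

Write $W=\sum_vc_vO_v$ in orthonormal cubic invariants, and call $y_v=|c_v|^2$ the *weight* of a term. We use three consequences of (2).

* The matrix $\rho$ is a sum of positive semidefinite matrices, one for each triple of representations. If $X$ occurs $n_v(X)$ times in $O_v$, then in any orthonormal basis of multiplets
$$\sum_vn_v(X)\,y_v=w(X). \tag{3}$$
* For any assignment of charges $Q$ to the multiplets,
$$\sum_XQ(X)\,w(X)=\sum_vQ(O_v)\,y_v . \tag{4}$$
* Suppose $W$ contains $B\sum\lambda_{\mu\nu}q_\mu q'_\nu$, with $B,q,q'$ in different representations. The squared singular values of $\lambda$ are bounded by both $w(q)$ and $w(q')$, so
$$\operatorname{tr}\lambda\lambda^\dagger\le\operatorname{rank}\lambda\cdot\min\big(w(q),w(q')\big). \tag{5}$$

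## 4 Classical groups of large rank

### 4.1 Matter and superpotentials

In this section every node is $SU(d)$, $SO(d)$ or $USp(d)$ with $d\ge19$. We call the last two *real* nodes. By the tables of [1], only representations with one or two indices can occur. A multiplet charged under several nodes must be a bifundamental, since anything else has index at least $19(d-2)>6d$ at some node. The multiplets are therefore of four kinds:

* *flavors* $q,\tilde q$, in the defining representation of one node or its conjugate;
* *bifundamentals* $B$, with either conjugation at each end;
* *neutral tensors* $\Phi$, namely the adjoint of a unitary node, or the symmetric $S$ or antisymmetric $A$ of a real node;
* *charged tensors* $T$, namely $S,A,\bar S,\bar A$ of a unitary node.

The index is $d+2$ for $S$, $d-2$ for $A$, and $2d$ for the unitary adjoint.

No epsilon tensor can enter a cubic invariant. The invariants are $qBq$, $q\Phi q$, $qTq$, products of three tensors of one node, and terms with at least two bifundamentals. At a unitary node a product of three tensors always contains an adjoint.

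We impose two restrictions on the matter content.

**(R1)** Every cubic invariant with at least two bifundamentals has the form $\Phi B\bar B$, with $B$ in a complex representation.

**(R2)** No symplectic node has a single antisymmetric as its only tensor.

Restriction (R1) excludes the triangles $BB'B''$ and $TBB'$. It also excludes the coupling of a tensor to bifundamentals that join two real nodes. For products of unitary groups, the absence of triangles is the only assumption.

### 4.2 Necklaces and chains

We say that a flavor *faces* $B$ if the two can appear together in a term $qBq$.

A **necklace** has gauge group $SU(d)^k$ with $k\ge2$. Each node has one arrow to the next around a circle, and $2d$ pairs $q,\tilde q$.

A **chain** has $k\ge2$ nodes on a line, with
$$d_{i+1}=d_i-3$$
and one bifundamental $(\mathbf d_i,\bar{\mathbf d}_{i+1})$ on each link. The inner nodes are unitary. The first node is either $SO(d_1)$, or $SU(d_1)$ with one $\bar S$. The last is either $USp(d_k)$, or $SU(d_k)$ with one $A$. Conditions 1 and 2 then fix the flavors. Each bifundamental is faced by $d_i+d_{i+1}$ flavors at each end. The tensors $\bar S$ and $A$, when present, couple to $2d_1+4$ and $2d_k-4$ further flavors.

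Both families have a one dimensional conformal manifold. A necklace preserves $SU(2d)^k\times U(1)^{k+1}$. A chain with $t$ tensors preserves $\prod_iSU(d_i+d_{i+1})\times U(1)^{k-1+t}$, times $SO(2d_1+4)$ if it has $\bar S$ and $USp(2d_k-4)$ if it has $A$.

The necklaces are known [9, 11]. Matter of the chain type arises in orientifolds [11], and there are $\mathcal N=2$ analogues with steps of 2 [12]. What we add for these families is that the list, including the ranks, is complete.

### 4.3 Hypermultiplet quivers

| | Group | Tensors | $F$ | Type | $\sigma$ |
|---|---|---|---|---|---|
| 1 | $SU(d)$ | none | $3d$ | bare | |
| 2 | $SO(d)$ | none | $(3d-6)/2$ | bare | |
| 3 | $USp(d)$ | none | $(3d+6)/2$ | bare | |
| 4 | $SU(d)$ | $Ad$ | $2d$ | $\mathcal N=2$ | 0 |
| 5 | $SU(d)$ | $Ad,S,\bar S$ | $d-2$ | $\mathcal N=2$ | 0 |
| 6 | $SU(d)$ | $Ad,A,\bar A$ | $d+2$ | $\mathcal N=2$ | 0 |
| 7 | $SO(d)$ | $A$ | $d-2$ | $\mathcal N=2$ | 0 |
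| 8 | $USp(d)$ | $S$ | $d+2$ | $\mathcal N=2$ | 0 |
| 9 | $SU(d)$ | $Ad,Ad$ | $d$ | $\mathcal N=1$ | $d$ |
| 10 | $SU(d)$ | $Ad,S,\bar A$ | $d-4$ | $\mathcal N=1$ | 6 |
| 11 | $SO(d)$ | $S$ | $d-4$ | $\mathcal N=1$ | 6 |
| 12 | $SO(d)$ | $S,A$ | $(d-6)/2$ | $\mathcal N=1$ | 6 |
| 13 | $SO(d)$ | $S,S$ | $(d-10)/2$ | $\mathcal N=1$ | $(d+14)/2$ |
| 14 | $USp(d)$ | $S,A$ | $(d+6)/2$ | $\mathcal N=1$ | $(d-2)/2$ |
| 15 | $USp(d)$ | $A,A$ | $(d+10)/2$ | $\mathcal N=1$ | $(d-14)/2$ |

*Table 1. The nodes, up to conjugation. $F$ counts pairs of defining representations, including those inside bifundamentals. Case 10 has eight further unpaired flavors $\tilde q$. The number $\sigma$ is used in appendix A.5.*

A **hypermultiplet quiver** has nodes from Table 1, with nodes $i$ and $j$ joined by $m_{ij}$ conjugate pairs $B,\bar B$ of complex bifundamentals. No two bare nodes may be adjacent, and we require
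$$f_i\equiv F_i-\sum_jm_{ij}d_j\ge0 .$$
A unitary node then has $f_i$ pairs $q,\tilde q$, and we set $r_i=f_i$. A real node has $2f_i$ flavors, and we set $r_i=2f_i$.

Deleting the bare nodes splits the quiver into connected *clusters*. A cluster $K$ is *tight* if all its nodes are of $\mathcal N=2$ type, and every cubic invariant whose three fields are all charged under $K$ contains an adjoint. Under (R1) the second requirement says three things:

* no two adjacent nodes of $K$ both have flavors;
* nodes of case 5 have $f=0$;
* nodes of case 6 have $f\le1$.

We attach a linear system to the quiver. Its unknowns are $\ell_i>0$ for each bare node $i$, and $z_{ij}$ for each neighbor $j$ of such a node. The conditions are
$$\sum_jz_{ij}=f_i\,\ell_i,\qquad 0\le z_{ij}\le m_{ij}\,r_j\,\ell_i , \tag{6}$$
and, for every tight cluster $K$,
$$\Delta_K\equiv\sum_{i\ \rm bare}\ \sum_{j\in K}\left(2z_{ij}-m_{ij}d_j\ell_i\right)\ge0 , \tag{7}$$
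with equality required when $K$ is a single real node.

### 4.4 The classification

> **Theorem 1.** Consider a connected theory with at least two classical nodes, all with $d\ge19$, that obeys (R1) and (R2). It is conformal if and only if it is a necklace, a chain, or a hypermultiplet quiver for which (6) and (7) have a solution.

The case of one node is that of [1]. The proof is in appendix A, and it constructs a superpotential for every theory on the list. Some comments follow.

* If no cluster is tight, the theory is conformal exactly when $f_i\le\sum_jm_{ij}r_j$ at every bare node.
* If the quiver is a tree, the couplings drop out. One needs numbers $\zeta_{ij}\in[0,m_{ij}r_j]$ with $\sum_j\zeta_{ij}=f_i$. Around each tight cluster, the numbers $2\zeta_{ij}-m_{ij}d_j$ must either all vanish or include a positive one. Around a single real node they must either all vanish or include both signs. To see this, put $z_{ij}=\zeta_{ij}\ell_i$ and choose the $\ell_i$ outward from a root. At each cluster at most one adjacent $\ell_i$ is already fixed.
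* As an example, take a circular quiver with bare $SU(N)$ nodes and $SU(M)$ nodes of case 4. The pattern $(N,M)$, repeated at least twice, is never conformal. The pattern $(N,M,M)$, repeated at least twice, is conformal exactly for $\frac54N\le M\le\frac32N$.
* For hypermultiplet quivers with no node of case 10, the criterion remains necessary and sufficient when triangles are present. Appendices A.4 and A.5 cover this case. As a check, the tetrahedral, octahedral and icosahedral orbifolds of $\mathcal N=4$ SYM [8] are such quivers. They have no flavors and no tight cluster, so the criterion finds them conformal.

Table 2 solves the criterion for a bare $SU(N)$ node joined to one other node with $d=M$. Here $m=1$ is forced. Indeed, $m\ge2$ and $f_i\ge0$ leave only case 4, where (7) gives $m=2$ and $M=N$, and then (6) fails.

| Case | Conformal for | Case | Conformal for |
|---|---|---|---|
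| 4 | $4N/3\le M\le2N$ | 10 | $2N+2\le M\le3N$ |
| 5 | $2N+1\le M\le3N$ | 11 | $(5N+8)/3\le M\le3N$ |
| 6 | $2N-1\le M\le3N$ | 12 | $(5N+6)/2\le M\le3N$ |
| 7 | $M=2N$ | 13 | $(5N+10)/2\le M\le3N$ |
| 8 | $M=2N$ | 14 | $(5N-6)/2\le M\le3N$ |
| 9 | $2N\le M\le3N$ | 15 | $(5N-10)/2\le M\le3N$ |

*Table 2. Two-node hypermultiplet quivers with a bare $SU(N)$ node. The case refers to the second node.*

## 5 Arbitrary semisimple groups

We now drop all restrictions on the groups, the ranks and the matter.

> **Theorem 2.** The following hold in every connected conformal theory.
>
> 1. A multiplet is charged under at most four nodes. Four is possible only for the $(\mathbf2,\mathbf2,\mathbf2,\mathbf2)$ of $SU(2)^4$, which does occur.
> 2. If one node is $F_4$, $E_6$, $E_7$ or $E_8$, there is no other node.
> 3. The conformal anomalies obey
> $$\frac{21}{26}\le\frac ac\le\frac76 .$$
> The lower value is attained only by $SU(3)$ SQCD with nine flavors. The upper value is attained only by $SU(2)^2$ with a single $(\mathbf3,\mathbf3)$.

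The proof is in appendix B.

* By part 2, the lists of [1] for these four groups are complete among all connected semisimple theories. The statement fails for $G_2$, already with $\mathcal N=2$ supersymmetry [7].
* The theory with $a/c=7/6$ is the $N=4$ member of the family in [1] with gauge group $SO(N)$, one symmetric and $2N-8$ vectors.
* The upper bound uses only conditions 1 and 2. It is equivalent to a lower bound on the decay rate of the higher spin tower at the free point. Bounds of that type were checked for simple groups in [3], and studied for product groups with large rank or many nodes in [13]. The lower bound on $a/c$ needs condition 3.

## 6 Epilogue

### 6.1 A correction for simple groups

Case 3 of section 4.1.4 of [1] is $SU(6)$ with three $A$, two $\bar A$, seven $q$ and nine $\tilde q$. It is listed there with a 28 dimensional conformal manifold, but it does not satisfy (2).

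The fields $q$ appear only in $\bar Aqq$, whose couplings are two skew forms on $\mathbb C^7$. Two such forms always share a four dimensional isotropic subspace. Indeed, each defines a section of a rank six bundle on the Grassmannian $Gr(4,7)$ with top Chern class $\sigma_{3,2,1}$, and $\sigma_{3,2,1}^2=1$.

In an adapted orthonormal basis, four of the $q$ therefore couple only to the other three. Equation (3) gives $4\ell\le3\ell$, which is impossible.

### 6.2 What remains

Our construction makes the couplings of the nodes with tensors much larger than those of the bare nodes. This separates the flavor problems at different bare nodes, which is why the answer is a linear system. Triangles of bare nodes, and the node excluded by (R2), can force neighboring couplings to be comparable. One must then solve coupled eigenvalue problems for sums of Hermitian matrices, and we have not done so.

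## A Proof of Theorem 1

In A.1–A.4 we assume a solution of (2).

### A.1 Exposed bifundamentals

A unitary node has two *sides*, $+$ for fundamental indices and $-$ for antifundamental ones. A bifundamental on one side is faced by the flavors on the other. Let $n$ be the number of adjoints. Conditions 1 and 2 give the number of fundamentals, including those inside bifundamentals:
$$F^+=(3-n)d-(d+3)n_S-(d-3)n_A+n_{\bar S}-n_{\bar A} . \tag{8}$$
The conjugate formula gives $F^-$. Equation (1) implies $n_{\bar S}\le5$, so $F^+\le(3-n)d+5$. If side $+$ carries a charged tensor, then $F^+\le(2-n)d+8$.

Apply (4) to the charge that counts fundamental minus antifundamental indices at a unitary node $i$. Every cubic invariant is neutral. Using (8) and dividing by $d_i$ gives
$$(p-\bar p)\,\ell_i+\sum_B\epsilon(B)\,\ell_{j(B)}=0 . \tag{9}$$
Here $p=n_S+n_A$, $\bar p=n_{\bar S}+n_{\bar A}$, $\epsilon(B)$ is the side of $B$, and $j(B)$ is its other node.

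Call a bifundamental *exposed* if $qBq$ is the only kind of cubic invariant that can contain it. If it joins $i$ and $j$, then
$$w(B)=d_j\ell_i+d_i\ell_j\ge(d_i+d_j)\min(\ell_i,\ell_j).$$
By (5), **an exposed bifundamental is faced by at least $d_i+d_j$ flavors at each end.**

If $B$ is not exposed, (R1) says that it is complex, that $\bar B$ is present, and that one end, say $i$, has a neutral tensor. We claim that **$B$ and $\bar B$ then have equal multiplicities.**

Suppose there are more copies of $B$. The terms $\Phi B\bar B$ contribute equally to both representations, so the terms $qBq$ carry total weight at least $w(B)$. If $f$ and $f'$ flavors face $B$ at $i$ and $j$, it follows that
$$(f-d_j)\,\ell_i\ge d_i\ell_j,\qquad (f'-d_i)\,\ell_j\ge d_j\ell_i .$$
At a unitary node these flavors share their side with $\bar B$. Hence $f\le2d_i+5-d_j$ and $f'\le3d_j+5-d_i$. At a real node, (1) gives stronger bounds.

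So the numbers $2d_i-2d_j+5$ and $3d_j-2d_i+5$ are positive, with product at least $d_id_j$ and sum $d_j+10$. Positivity of the first gives $d_i\ge d_j-2$. Therefore $(d_j+10)^2\ge4d_j(d_j-2)$, which is false for $d_j\ge19$. This proves the claim.

In particular, only exposed bifundamentals contribute to (9).

### A.2 Theories with an exposed bifundamental

Start on an exposed bifundamental and walk along it. Stop on reaching a real node. On reaching a unitary node, (9) shows that the opposite side carries a charged tensor or an exposed bifundamental. Stop in the first case, and continue along the new bifundamental in the second.

Do this in both directions. Either some step repeats, which gives a closed walk, or we obtain a finite walk through nodes $1,\dots,k$. For now nodes may be visited more than once. Let $E_i$ be the total index, at the $i$th node, of all multiplets other than the flavors and the one or two multiplets used at that visit.

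At an inner node of the walk, the two bifundamentals are faced by different flavors. Equation (1) and A.1 give
$$E_i\le2\,(2d_i-d_{i-1}-d_{i+1}). \tag{10}$$

At a real end, put $\eta=1$ for $SO$ and $\eta=-1$ for $USp$. Then $3d_1-6\eta_1\ge E_1+d_2+(d_1+d_2)$, that is,
$$E_1\le2\,(d_1-d_2-3\eta_1). \tag{11}$$

At a unitary end, write the index of the tensor as $d_1+2\eta_1$. The side of the tensor has at least $d_1+d_2>d_1+8$ flavors, so by (8) the node has no adjoint. By (R1) the tensor then appears only in $qTq$. This needs at least $2(d_1+2\eta_1)$ flavors on the other side, and (1) again gives (11).

Now sum these inequalities along the walk. A closed walk gives $\sum E_i\le0$. A finite walk gives $\sum E_i\le-6(\eta_1+\eta_k)\le12$. Every multiplet other than a flavor has index at least 17, so all $E_i$ vanish. Since the theory is connected, it consists of exactly this circle or line.

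Each set of flavors now couples to a single multiplet. For a bifundamental, (2) reads $\lambda\lambda^\dagger=\ell_i$ and $\lambda^\dagger\lambda=\ell_{i+1}$. So $\lambda$ is square and $\ell_i=\ell_{i+1}$, and by (3) its size is $d_i+d_{i+1}$. Likewise a tensor couples to exactly $2(d+2\eta)$ flavors.

Hence (10) and (11) are equalities. On a circle, $d_i$ is constant. On a line, $\eta_1=-\eta_k$, and $d_i$ decreases in steps of 3 from the end with $\eta=1$. These are the necklaces and chains.

Conversely, these theories solve (2) with all $\ell_i=1$. Take $\lambda$ to be the identity for each bifundamental, and a multiple of the standard symmetric or symplectic form for each tensor.

Up to scale and flavor rotations this solution is unique. Rotating the flavors at the two ends of a link by opposite phases preserves $W$, and these rotations remove $k-1$ theta angles. By (4), no symmetry of $W$ shifts the sum of the theta angles. The conformal manifold thus has dimension one, and the non-anomalous stabilizer of $W$ is the group given in section 4.2.

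### A.3 Theories with no exposed bifundamental

Now all bifundamentals come in complex conjugate pairs, and every edge has a neutral tensor at one end. Equation (9) gives $p=\bar p$. Bifundamentals contribute index at least 38 at every node. We check that every node is in Table 1.

*Unitary nodes without an adjoint.* If charged tensors are present, their total index $t$ is at least $2d-4$. They appear only in $qTq$, so they need at least $2t$ flavors. The total index is then at least $3t+38>6d$. So the node is bare.

*Unitary nodes with an adjoint.* Equation (8) gives $F^+\le(3-n-p)d+4p$, which is at most 8 when $n+p\ge3$. So $n+p\le2$. This leaves cases 4, 5, 6, 9 and 10.

*Real nodes.* Three tensors would leave index at most 12, so there are at most two. Given (R2), the only possibility missing from Table 1 is a node with two adjoints. It has $d\pm2$ defining representations.

Each neighbor $j$ of such a node is unitary, so $d\le3d_j+5$. Two bifundamental pairs would require $4d_j\le d+2\le3d_j+7$ for the smaller neighbor, which is impossible. So there is just one pair, and one combination of the two adjoints does not couple to it. No cubic invariant can be built from two adjoint multiplets of a real node alone. That combination therefore appears only in $q\Phi q$ and needs $2(d\pm2)$ flavors, which is too many.

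The theory is therefore a hypermultiplet quiver.

### A.4 The linear system is necessary

For a bare node $i$, let $2z_{ij}$ be the total weight of the terms $qBq$ on the edge $ij$. The flavors of $i$ appear nowhere else, which gives the equality in (6).

The inequality in (6) is (5), applied to each of the $2m_{ij}$ bifundamentals. If $j$ is of case 10, one member of each pair faces $r_j+8$ flavors. Under (R1), however, the terms $qBq$ and $q\bar Bq$ have equal total weight, so the smaller bound applies to both.

For a tight cluster $K$ we use the $U(1)$ that comes from the $\mathcal N=2$ R-symmetry. Its role in $\mathcal N=1$ deformations was emphasized in [2]. Give charge $-2$ to the adjoints of $K$, charge $1$ to all other multiplets charged under $K$, and charge $0$ to the rest.

On the left of (4) the couplings of $K$ cancel, leaving $2\sum m_{ij}d_j\ell_i$. Since $K$ is tight, only two kinds of charged terms exist. The terms $qBq$ on edges to bare nodes have charge 2, and the cubes of adjoints have charge $-6$. Hence
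$$\Delta_K=3\sum_{j\in K}y(\Phi_j^3).$$
This is non-negative. It vanishes if $K$ is a single real node, since that node has no such cube.

### A.5 The linear system is sufficient

We use the following case of Horn's theorem on the diagonals of real symmetric matrices [14]. If $t_1,\dots,t_n\in[0,1]$ have integer sum $k$, there is a real $k\times n$ matrix with orthonormal rows whose columns have squared norms $t_1,\dots,t_n$.

**Step 1: the bare nodes.** Let $i$ be a bare unitary node. For each pair $h=(B_h,\bar B_h)$ joining it to a node $j$, take $r_j$ columns with $t=z_{ij}/(m_{ij}r_j\ell_i)$. By (6), Horn's theorem applies with $k=f_i$. Multiply the resulting matrix by $\sqrt{\ell_i}$ and cut it into blocks $\lambda_h$. Then
$$\sum_h\lambda_h\lambda_h^\dagger=\ell_i,\qquad \operatorname{tr}\lambda_h\lambda_h^\dagger=z_{ij}/m_{ij}.$$
Add to the superpotential
$$\sum_h\left(B_h\,\tilde q_i^{\,T}\lambda_h\,q_j+\bar B_h\,q_i^T\bar\lambda_h\,q_j^c\right). \tag{12}$$
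Here $q_j$ denotes $r_j$ flavors facing $B_h$. At a unitary node, $q_j^c$ denotes their conjugate partners. At a real node, $q_j^c=Jq_j$, where $J=1$ if the node has a symmetric tensor and $J$ is the standard symplectic matrix otherwise. The latter happens in cases 7 and 15, where the number of flavors is even.

If $i$ is real, take $2r_j$ columns per pair with the same $t$, so that $k=2f_i$. Cut each block into halves $X_h,Y_h$ and put $\lambda_h=(X_h+\mathrm iY_h)/\sqrt2$. Then $\sum_h(\lambda_h\lambda_h^\dagger+\bar\lambda_h\bar\lambda_h^\dagger)=\ell_i$, with the same traces as before. Use (12) with $\tilde q_i=q_i$.

Equation (2) now holds for all flavors of bare nodes.

**Step 2: $\mathcal N=2$ clusters that are not tight.** Such a cluster $K$ has an invariant without adjoints whose three fields are charged under it. Add this invariant and its conjugate, each with weight $\tau_K$, chosen so that $\Delta_K+3\tau_K\ge0$. Put $\tau_K=0$ for all other clusters. A single real $\mathcal N=2$ node is always tight, and real nodes are never adjacent, so the clusters treated here contain a unitary node.

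The terms added so far contribute complex conjugate matrices to $\rho$ for conjugate representations. For the flavors of a real node the contribution has the form $P+J^T\bar PJ$. When $J$ is symplectic, its eigenvalues have even multiplicity.

We can therefore choose bases in which these contributions are diagonal, and the multiplets form pairs $X,\bar X$ with equal entries. A flavor of a real node with a symmetric tensor is paired with itself.

**Step 3: the remaining matter.** Put $\ell_j=L$ at every node that is not bare, with $L$ large. Let $\Phi_j$ be the first tensor listed for that node in Table 1.

Consider each pair of flavors, of bifundamentals, or of charged tensors in cases 5 and 6. Supply its missing weight by a term $\Phi_jX\bar X$. If a bifundamental joins two nodes $j,j'$ of a cluster, use both $\Phi_j$ and $\Phi_{j'}$, with weights $d_{j'}L+O(1)$ and $d_jL+O(1)$.

Add also the following terms.

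* In cases 9, 13 and 15, add the cube of the second tensor, so as to saturate that tensor.
* In case 10, add $\Phi S\bar A$ with weight $(d-2)L$, and $S\tilde q\tilde q$ with weight $L/2$ for each unpaired flavor.
* In case 12, add $SAA$ with weight $(d-2)L/2$.

All these weights are positive for large $L$, and none of the terms produces an off-diagonal entry of $\rho$. Equation (2) now holds except for the $\Phi_j$ and for the field $A$ of case 14.

**Step 4: the fields $\Phi_j$.** The weight still missing at $\Phi_j$ is $\sigma_jL+e_j$, with $\sigma_j$ as in Table 1 and $e_j$ independent of $L$.

An edge to a bare node $i$ adds $m_{ij}d_j\ell_i$ to the weight that $\Phi_j$ must carry. The terms (12) remove $z_{ij}$ from it twice, once through the bifundamentals and once through the flavors. The terms of step 2 remove $3\tau_K$. Thus
$$\sum_{j\in K}e_j=\Delta_K+3\tau_K .$$

By adjusting the $O(1)$ terms along a spanning tree of $K$, we can move this whole sum to one node. Choose an $\mathcal N=1$ node if there is one, since there $\sigma>0$. Otherwise the sum is non-negative, by (7) or step 2, and we choose a unitary node. If neither kind of node exists, $K$ is a single real node and the sum is zero by (7).

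For large $L$ all missing weights are now non-negative, and they vanish in cases 7 and 8. Supply them by $\Phi_j^3$, except in case 14. There use $SSA$, with weight $(d-2)L/4+O(1)$, and complete $A$ with $A^3$. This solves (2) and proves Theorem 1. $\square$

## B Proof of Theorem 2

For an irreducible representation $R$ of a simple group, let $\kappa(R)$ be the largest number of copies allowed by conditions 1 and 2. Put $\chi(R)=C_2(R)/h^\vee$.

The representations with $\kappa>0$ are among those tabulated in [1], together with spin $\frac32$ of $SU(2)$. For $SU(d)$ with $d\ge3$, only $S$ has an anomaly, $d+4$, that exceeds its index, $d+2$. It follows that $\kappa(S)\le2$ and $\kappa(\mathbf d)\le3d+2$. The tables then give the following facts.

**(a)** Always $\kappa(R)\le3\dim R+6$. If $\dim R\le12$ and $\kappa\ge26$, then $R$ is the defining representation of a classical group and $\dim R\ge8$.

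**(b)** Always $\chi\le15/8$. If $\dim R\le12$ and $\kappa\ge2$, then $\chi\le9/8$. If $\kappa\ge3$, then $\chi<1$ unless $R$ is the adjoint. If $\kappa\ge4$, then $\chi\le2/3$ for $\dim R\le6$, and $\chi<1/2$ for $\dim R\le4$.

A multiplet $X=\bigotimes_iR_i$ must satisfy $\prod_{j\ne i}\dim R_j\le\kappa(R_i)$ for each non-trivial factor $R_i$.

### B.1 The number of nodes

Apply (a) to the smallest factor. Five factors are impossible. Four must be $(\mathbf2,\mathbf2,\mathbf2,\mathbf2)$ or $(\mathbf2,\mathbf2,\mathbf2,\mathbf3)$, where the $\mathbf3$ belongs to $SU(3)$. With three factors, all dimensions are at most 6 and the smallest is at most 4.

The multiplet $X=(\mathbf2,\mathbf2,\mathbf2,\mathbf3)$ exhausts its three $SU(2)$ nodes. It can appear only in $XXq$, with $q$ a flavor of $SU(3)$, and only one combination of flavors couples. So $w(X)\le2\ell_{SU(3)}$, whereas (2) requires $w(X)>8\ell_{SU(3)}$.

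To realize the other case, take five $SU(2)$ nodes with multi-fundamentals $X_{1234}$, $Y_{125}$ and $Y_{345}$. Take three copies of this system, and join their fifth nodes by a triangle of bifundamentals. Every node then has index 12.

Put $\ell=6$ at the fifth nodes and $\ell=1$ elsewhere. Then $w(X)=w(Y)=32$, and the bifundamentals have $w=24$. The three terms $XYY$ with weight 32 and the triangle with weight 24 solve (2).

### B.2 Exceptional nodes

An adjoint has $\kappa=3$, and $\kappa(\mathbf{56})=9$. By (a), the adjoints of these four groups and the $\mathbf{56}$ of $E_7$ cannot be shared with another node.

By B.1, this leaves $X=(\mathbf{27},R)$ or $(\mathbf{26},R)$. Call the exceptional node 1 and the other node 2. The total index at node 1 is 12 for $E_6$ and 9 for $F_4$. By (a), $R$ is a defining representation of dimension $d\ge8$. So $X$ is the only shared multiplet at node 1, and $X^3$ contains no invariant.

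The other multiplets of node 1 have total weight at most $4\ell_1$. Terms containing them contribute at most $8\ell_1\le d\ell_1$ to $X$.

The only remaining term is $XXY$ for $F_4$, where $d\le9$ and $Y$ is a symmetric tensor of node 2. Only one combination of such tensors couples, so this term contributes at most $2(d+2)\ell_2\le22\ell_2$. The total falls short of $w(X)\ge d\ell_1+26\ell_2$.

### B.3 The conformal anomalies

Let $V$ be the matter representation and $x=\dim V/\dim G$. The free field values of the anomalies give $a/c=(9+x)/(6+2x)$. We must show that $\frac32\le x\le\frac{27}4$.

**The bound $x\ge\frac32$.** Put $\chi(X)=\sum_i\chi(R_i)$. Summing the beta function conditions over the nodes gives
$$3\dim G=\sum_X\chi(X)\dim X .$$
It suffices to show that $\chi(X)\le2$. By (b) and B.1, $\chi(X)<2$ for one, three or four factors.

Suppose there are two factors. If one is a doublet, the other has dimension at most 12, so $\chi(X)\le\frac38+\frac98$. Otherwise both have $\kappa\ge3$, so $\chi(X)\le2$. Equality requires two adjoints, each of dimension at most 3.

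The $(\mathbf3,\mathbf3)$ of $SU(2)^2$ exhausts both its nodes, and $W\propto\det X$ solves (2).

**The bound $x\le\frac{27}4$.** By condition 2, the dimension of the matter charged under one node is at most:

* $6d^2$ for $SU(d)$;
* $d(3d+6)$ for $USp(d)$;
* $d(3d-6)$ for $SO(d)$ with $d\ge8$, and 120 for $Spin(7)$;
* $84,\ 234,\ 324,\ 504,\ 744$ for $G_2,F_4,E_6,E_7,E_8$.

This equals $\frac{27}4\dim G_i$ for $SU(3)$. It is smaller for every other group except $SU(2)$, $USp(4)$ and $USp(6)$, which we call *small*.

Distribute the dimension of each multiplet among its nodes. If one of them is not small, give everything to one such node. Otherwise divide it equally. A small node with $f$ flavors then receives at most
$$12+f,\qquad 45+\tfrac32f,\qquad 84+\tfrac52f$$
in the three cases. Here we used that a multiplet other than a flavor contributes at most $1$, $\frac52$ and $\frac72$ per unit of index. These amounts are strictly below $\frac{27}4\dim G_i$ for $f\le8$, $f\le14$ and $f\le23$ respectively.

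A small node with only flavors has no cubic invariant. So the remaining cases are $SU(2)$ and $USp(4)$ with exactly one other multiplet $Y$, of index 2 or 3. There are three possibilities.

* $Y$ is the $\mathbf5$ of $USp(4)$. Then (3) gives $16\ell=4\ell$, which is impossible.
* $Y$ is shared with $SU(3)$. Then the node receives only 18 or 60, which is below the bound.
* $Y$ is shared with an $SU(2)$ node. The $f\ge9$ flavors appear only in $qYq'$, so there must be at least nine multiplets $q'$. This forces $Y=(\mathbf2,\mathbf2)$ with ten flavors at each end. Equation (3) then reads $10\ell=10\ell'=2\ell+2\ell'$, which is impossible.

Thus every node receives at most $\frac{27}4\dim G_i$. Equality at all nodes requires each to be $SU(3)$, with only triplets and antitriplets, and to share nothing. This is SQCD with nine flavors, which is conformal [5]. $\square$

## References

[1] S. S. Razamat, E. Sabag and G. Zafrir, *Weakly coupled conformal manifolds in 4d*, arXiv:2004.07097.

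[2] S. S. Razamat and G. Zafrir, *$\mathcal N=1$ conformal dualities*, arXiv:1906.05088.

[3] J. Calderón-Infante and I. Valenzuela, arXiv:2410.07309; J. Calderón-Infante, A. M. Uranga and I. Valenzuela, arXiv:2607.12019.

[4] A. Parkes and P. West, Phys. Lett. B 138 (1984) 99; D. R. T. Jones and L. Mezincescu, Phys. Lett. B 138 (1984) 293.

[5] R. G. Leigh and M. J. Strassler, hep-th/9503121.

[6] D. Green, Z. Komargodski, N. Seiberg, Y. Tachikawa and B. Wecht, *Exactly marginal deformations and global symmetries*, arXiv:1005.3546; see also B. Kol, hep-th/0205141.

[7] L. Bhardwaj and Y. Tachikawa, *Classification of 4d $\mathcal N=2$ gauge theories*, arXiv:1309.5160.

[8] S. Kachru and E. Silverstein, hep-th/9802183; A. Lawrence, N. Nekrasov and C. Vafa, hep-th/9803015; A. Hanany and Y.-H. He, hep-th/9811183.

[9] A. Hanany, M. J. Strassler and A. M. Uranga, hep-th/9803086; D. Gaiotto and S. S. Razamat, arXiv:1503.05159.

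[10] F. Mantegazza, E. Pomoni and T. Skrzypek, arXiv:2611.25021; F. Mantegazza, E. Pomoni, T. Skrzypek and T. Weigand, arXiv:2612.31479.

[11] J. Lykken, E. Poppitz and S. P. Trivedi, hep-th/9708134 and hep-th/9712193.

[12] J. Park and A. M. Uranga, hep-th/9808161.

[13] G. Fenati, M. Montero and I. Valenzuela, *Stress-testing swampland bounds with class S theories*, arXiv:2608.28333.

[14] A. Horn, *Doubly stochastic matrices and the diagonal of a rotation matrix*, Amer. J. Math. 76 (1954) 620.
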